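\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Fit{\operatorname{Fit}}
\def\Ann{\operatorname{Ann}}
\def\adj{\operatorname{adj}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\fka{\mathfrak a}
\def\ZZ{\mathbb Z}
\def\rmQ{\mathrm Q}
\def\rme{\mathrm e}
\def\calC{\mathcal C}
\def\calD{\mathcal D}
\def\calL{\mathcal L}
\def\calM{\mathcal M}
\def\calN{\mathcal N}
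\def\calR{\mathcal R}

\title[Lengths of modules and Fitting ideals]{Lengths of modules and colengths of their Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13H10, 13C40, 13E10, 20C05.}
\thanks{{\em Key words and phrases.} Fitting ideal, length, group ring, determinant, Gorenstein ring}

\begin{document}

\begin{abstract}
We study two inequalities between the length of a module and the colength of its Fitting ideal. The main theorem shows that $\ell(M)\le \ell(R/\Fit_R(M))$ for every module $M$ of finite length over $R=O[[x]]/(f)$, where $O$ is a discrete valuation ring. Hence $|M|\le[\ZZ_p[G]:\Fit(M)]$ for every finite abelian group $G$ whose Sylow $p$-subgroup is cyclic, which B. Baran proved when $p^2$ does not divide $|G|$. This inequality fails whenever $G$ has $p$-rank at least three. We also settle the question of whether $\ell(\Coker\varphi)\ge\ell(A/(\det\varphi))$ for a square matrix $\varphi$ over an Artinian ring $A$. This is true over quotients of $O[[x]]$ and false in general, even over complete intersections. For $n\times n$ matrices it is always true up to the factor $2n$.
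\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to compare the length of a module with the colength of its Fitting ideal, over rings of dimension one and zero.

Let $R$ be a commutative Noetherian ring and let $M$ be an $R$-module with a presentation
$$
R^{m}\overset{\varphi}{\longrightarrow}R^{n}\longrightarrow M\longrightarrow 0 .
$$
The $n\times n$ minors of $\varphi$ generate an ideal $\Fit_R(M)$, the {\it Fitting ideal} of $M$, which does not depend on the presentation. We write $\ell_R(-)$ for length. If $R$ is a discrete valuation ring (abbr.\ DVR) and $M$ has finite length, the theory of elementary divisors gives
$$
\ell_R(M)=\ell_R(R/\Fit_R(M)).
$$
Over singular rings the equality is lost. For example, if $(R,\m)$ is local of embedding dimension $v$, the module $(R/\m)^{2}$ has length $2$, and its Fitting ideal $\m^2$ has colength $v+1$. One may still hope for an inequality. This is of particular interest for the group ring $\ZZ_p[G]$ of a finite abelian group $G$, because results in number theory often describe the Fitting ideal of a Galois module rather than the module itself.

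B. Baran \cite{Baran} asked for which rings the following inequality is valid.

\begin{ques}\label{q1}
When does $\ell_R(M)\le\ell_R(R/\Fit_R(M))$ hold for all $R$-modules $M$ of finite length? In particular, does it hold over the local factors of $\ZZ_p[G]$?
\end{ques}

She proved it for $\ZZ_p[G]$ when $p^2$ does not divide $|G|$. We know of no earlier result for larger Sylow $p$-subgroups. For $M=R/I\oplus R/J$ the inequality reads $\ell_R(R/IJ)\ge\ell_R(R/I)+\ell_R(R/J)$, so for orders in number fields it implies that the ideal norm is super-multiplicative. S. Marseglia \cite{Mar} showed that the norm is super-multiplicative on every ring between an order and its normalization if and only if each ideal of the order is generated by three elements.

Over an Artinian ring, free modules of large rank violate the inequality of Question \ref{q1}. For modules presented by square matrices it is the opposite inequality that one expects, since $\ell_A(A/(ab))\le\ell_A(A/(a))+\ell_A(A/(b))$ for all elements $a,b$ of an Artinian ring $A$. This leads to our second question. We recall it as being attributed to H. W. Lenstra, although we cannot point to a published source.

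\begin{ques}\label{q2}
Let $A$ be an Artinian local ring and let $\varphi$ be a square matrix over $A$. Is $\ell_A(\Coker\varphi)\ge\ell_A(A/(\det\varphi))$?
\end{ques}

Passing to $A/(\det\varphi)$ does not change the cokernel. So, for finite rings, the question asks whether a square system of homogeneous linear equations with determinant zero always has at least $|A|$ solutions.

Let us describe the results section by section. In Section \ref{sec2} we construct a one-parameter deformation of lattices over a split monogenic order. In Section \ref{sec3} we use it to prove Theorem \ref{main}: if $O$ is a DVR, then Question \ref{q1} has an affirmative answer over $O[[x]]/(f)$ for every $f$, and Question \ref{q2} has an affirmative answer over every Artinian quotient of $O[[x]]$. This extends Baran's theorem to all $G$ with cyclic Sylow $p$-subgroup, and shows that the ideal norm of every order $\ZZ[\alpha]$ is super-multiplicative.

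Section \ref{sec4} relates Question \ref{q1} to lengths of faithful modules. Theorem \ref{4.2} shows that the inequality fails over every one-dimensional Gorenstein local ring of embedding dimension at least four, and hence over $\ZZ_p[G]$ whenever $G$ has $p$-rank at least three.

In Section \ref{sec5} we answer Question \ref{q2} in the negative over every field. Theorem \ref{5.4} gives a $2\times2$ counterexample in embedding dimension four. Over Gorenstein rings the inequality holds for $2\times2$ matrices, while Theorem \ref{5.9} shows that it fails for $3\times3$ matrices, even over complete intersections. Finally, Theorem \ref{6.1} gives a substitute that needs no hypothesis on $A$: one has $\ell_A(A/(\det\varphi))\le 2n\cdot\ell_A(\Coker\varphi)$ for every $n\times n$ matrix $\varphi$.

We do not decide either question in embedding dimension three. For group rings this is the case of $p$-rank two; see Remark \ref{4.4}.

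\section{Preliminaries}\label{sec2}

All rings are commutative. We use the following standard facts from \cite[Section 20.2]{E}. Fitting ideals commute with base change, and $(\Ann_RM)^n\subseteq\Fit_R(M)\subseteq\Ann_RM$ if $M$ is generated by $n$ elements.

For an $a\times b$ matrix $\varphi$ over $R$ and an $R$-module $W$, let $\varphi_W:W^{b}\to W^{a}$ be the induced map. When $\varphi$ is square and $W$ has finite length, we set
$$
\kappa(\varphi,W)=\ell_R(\Coker\varphi_W)=\ell_R(\Ker\varphi_W).
$$
An element of $R$ is regarded as a $1\times1$ matrix. Note that $\Coker\varphi_W=(\Coker\varphi)\otimes_RW$, and that
$$
\kappa(\varphi\psi,W)\le\kappa(\varphi,W)+\kappa(\psi,W)
$$
for square matrices $\varphi,\psi$ of the same size.

For the rest of this section, let $O$ be a DVR with uniformizer $\pi$ and field of fractions $K$. We set $B=O[t]_{(\pi,t)}$, so that $B$ is a regular local ring of dimension two with $B/tB=O$. Let $Y$ be a finitely generated $B$-module such that $Y/tY$ has finite length. Then $\dim Y\le1$ and $Y_{(t)}=0$. We define
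$$
\rme(Y)=\sum_{P}\ell_{B_P}(Y_P)\cdot\ell_B(B/(P+tB)),
$$
where $P$ runs over the height one primes of $B$ other than $(t)$. The associativity formula for multiplicities takes the following form.

\begin{lem}[{\cite[Lemma A.2.7]{F}}]\label{2.1}
One has $\rme(Y)=\ell_O(Y/tY)-\ell_O(0:_Yt)$. Hence $\rme(Y)\le\ell_O(Y/tY)$, with equality if $t$ is a non-zerodivisor on $Y$.
\end{lem}

The next proposition deforms a lattice to a module that is free in codimension one.

\begin{prop}\label{2.2}
Let $\lambda_1,\dots,\lambda_d$ be distinct elements of $O$. Set $R=O[x]/(\prod_{i=1}^d(x-\lambda_i))$ and $\calR=B\otimes_OR$. Let $N$ be a finitely generated $R$-module which is free over $O$ and satisfies $K\otimes_ON\cong(K\otimes_OR)^n$. Then there is an $\calR$-module $\calN$, free of finite rank over $B$, such that
\begin{enumerate}[$(1)$]
\item $\calN/t\calN\cong N$ as an $R$-module, and
\item $\calN_P\cong\calR_P^{\,n}$ as an $\calR_P$-module for every height one prime $P$ of $B$.
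\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ denote the action of $x$ on $N$. For $0\le i\le d$, let $N_i$ be the kernel of $\prod_{j\le i}(T-\lambda_j)$. Then $N_0=0$, $N_d=N$, and $N_i/N_{i-1}$ is $O$-free of rank $n$, with $T$ acting as $\lambda_i$. Choose an $O$-basis $\{e_{i,a}\}_{1\le i\le d,\,1\le a\le n}$ of $N$ such that $N_i$ is spanned by the $e_{j,a}$ with $j\le i$. Define an $O$-linear map $J:N\to N$ by $Je_{i,a}=e_{i-1,a}$, where $e_{0,a}=0$.

We set $\calN=B\otimes_ON$ and $\calN_i=B\otimes_ON_i$, and let $x$ act on $\calN$ as $T+tJ$. Since $(T+tJ-\lambda_i)\calN_i\subseteq\calN_{i-1}$ for all $i$, this makes $\calN$ an $\calR$-module, and $(1)$ holds.

Let $P$ be a height one prime of $B$. Suppose $P\ne(\pi)$. Then the differences $\lambda_i-\lambda_j$ with $i\ne j$ are units of $B_P$. Hence $\calR_P$ is a product of $d$ copies of $B_P$, and the $i$-th component of $\calN_P$ is isomorphic to $(\calN_i/\calN_{i-1})_P\cong B_P^{\,n}$. This gives $(2)$ for $P$.

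Suppose $P=(\pi)$. Let $G$ be the $B$-span of $e_{d,1},\dots,e_{d,n}$. For $1\le i\le d$, the operator $\prod_{j>i}(T+tJ-\lambda_j)$ maps $G$ into $\calN_i$, and its leading term as a polynomial in $t$ is $t^{d-i}J^{d-i}$. So the matrix of the induced map $G\to\calN_i/\calN_{i-1}$ is $t^{d-i}$ times the identity, plus terms of lower degree in $t$. Its determinant is a monic polynomial in $O[t]$, and is therefore a unit of $B_P$. It follows that $G$ generates $\calN_P$ over $\calR_P$. The resulting surjection $\calR_P^{\,n}\to\calN_P$ is bijective, because both modules are $B_P$-free of rank $nd$.
\end{proof}

\begin{rem}\label{2.3}
Let $f\in O[x]$ be monic with nonzero discriminant. Let $O'$ be the localization, at a maximal ideal, of the integral closure of $O$ in a splitting field of $f$. Then $O'$ is a DVR which is flat over $O$, and $f$ is a product of distinct monic linear factors in $O'[x]$. For every $O$-module $W$ of finite length we have
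$$
\ell_{O'}(O'\otimes_OW)=\ell_{O'}(O'/\pi O')\cdot\ell_O(W).
$$
Thus an inequality between lengths over $O$ can be checked after extending scalars to $O'$.
\end{rem}

\section{Main results}\label{sec3}

We work with the following notation.

\begin{setting}\label{3.1}
Let $O$ be a DVR with uniformizer $\pi$, of any characteristic. We set $S=O[[x]]$ and $\n=(\pi,x)$. Since $S$ and $O$ have the same residue field, $\ell_S(W)=\ell_O(W)$ for every $S$-module $W$ of finite length. Let $K$ and $B$ be as in Section \ref{sec2}.
\end{setting}

\begin{thm}\label{main}
With the notation of Setting \ref{3.1}, we have the following.
\begin{enumerate}[$(1)$]
\item Let $f\in S$ and $R=S/(f)$. Then $\ell_R(M)\le\ell_R(R/\Fit_R(M))$ for every $R$-module $M$ of finite length.
\item Let $\varphi$ be a square matrix over $S$. Then $\kappa(\varphi,W)\ge\kappa(\det\varphi,W)$ for every $S$-module $W$ of finite length. In particular, Question \ref{q2} has an affirmative answer over every Artinian quotient of $S$.
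\end{enumerate}
\end{thm}

\begin{proof}
$(1)$ We may assume $M\ne0$. Choose $s>0$ with $\n^s\subseteq\Fit_S(M)$. There is a monic polynomial $g\in O[x]$ of degree $s$ with $g\equiv f$ modulo $\n^s$. Its lower coefficients can be changed by arbitrary elements of the infinite set $\pi^sO$, so we may assume that its discriminant is nonzero. Then $gM=0$. Since $S\otimes_{O[x]}M=M$ and $\Fit_{O[x]}(M)$ contains a power of $(\pi,x)$, we have
$$
R/\Fit_R(M)=S/(\Fit_S(M)+(g))\cong O[x]/(\Fit_{O[x]}(M)+(g)).
$$
By Remark \ref{2.3}, it is therefore enough to prove that
$$
\ell_O(M)\le\ell_O(R/\Fit_R(M))
$$
when $R=O[x]/(\prod_{i=1}^d(x-\lambda_i))$ with distinct $\lambda_i\in O$, and $M$ is an $R$-module of finite length over $O$.

Write $M=R^n/N$, and let $\calR$ and $\calN$ be as in Proposition \ref{2.2}. The module $\calN_{(t)}$ is free over $\calR_{(t)}$. So the map $K\otimes_ON\to(K\otimes_OR)^n$ induced by the inclusion lifts to an $\calR_{(t)}$-linear map $\calN_{(t)}\to\calR_{(t)}^{\,n}$. Multiplying by a suitable element of $B\setminus(t)$, we obtain an $\calR$-linear map
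$$
\iota:\calN\to\calR^n
$$
whose reduction modulo $t$ is $c$ times the inclusion $N\to R^n$, for some $0\ne c\in O$.

Set $M'=R^n/cN$. Then $\Fit_R(M')=c^n\Fit_R(M)$. As $N$ and $\Fit_R(M)$ are $O$-free of ranks $nd$ and $d$ respectively, we have
\begin{align*}
\ell_O(M')&=\ell_O(M)+nd\cdot\ell_O(O/cO),\\
\ell_O(R/\Fit_R(M'))&=\ell_O(R/\Fit_R(M))+nd\cdot\ell_O(O/cO).
\end{align*}
So it suffices to prove the inequality for $M'$.

Let $\calM=\Coker\iota$ and $Y=\calR/\Fit_{\calR}(\calM)$. Then $\calM/t\calM\cong M'$ and $Y/tY\cong R/\Fit_R(M')$. The map $\iota$ is a map between free $B$-modules of the same rank which is injective modulo $t$. Hence $\iota$ is injective, and $t$ is a non-zerodivisor on $\calM$.

Let $P$ be a height one prime of $B$. By Proposition \ref{2.2}, we may regard $\iota_P$ as an $n\times n$ matrix over $\calR_P$. If $h\in\calR_P$ is its determinant, then $Y_P=\calR_P/(h)$. By the transitivity of determinants, the determinant of $\iota_P$ as a $B_P$-linear map equals that of multiplication by $h$ on the finite free $B_P$-algebra $\calR_P$. Since $B_P$ is a DVR, this gives
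$$
\ell_{B_P}(\calM_P)=\ell_{B_P}(Y_P).
$$
Therefore $\rme(\calM)=\rme(Y)$, and Lemma \ref{2.1} shows
$$
\ell_O(M')=\rme(\calM)=\rme(Y)\le\ell_O(R/\Fit_R(M')).
$$

$(2)$ Let $n$ be the size of $\varphi$, and choose $s>0$ with $\n^sW=0$. Both sides depend only on $\varphi$ modulo $\n^s$. So we may assume
$$
\varphi=x^s\cdot\mathrm{id}+x^{s-1}\varphi_{s-1}+\dots+\varphi_0
$$
with matrices $\varphi_i$ over $O$. Then $f=\det\varphi$ is monic of degree $ns$. Its discriminant is a polynomial in the entries of the $\varphi_i$, and diagonal matrices show that this polynomial is nonzero. After changing those entries by elements of $\pi^sO$, we may assume that $f$ has nonzero discriminant. We now regard $W$ as an $O[x]$-module and measure all lengths over $O$. By Remark \ref{2.3}, we may assume that $f$ splits over $O$.

Let $R=O[x]/(f)$, and let $L$ be the cokernel of $\varphi$ over $O[x]$. Then $L$ is an $R$-module, and division by the monic matrix polynomial $\varphi$ shows that it is $O$-free. Because $f$ is squarefree in $K[x]$, the Smith normal form of $\varphi$ gives $K\otimes_OL\cong K\otimes_OR$. Let $\calL$ be the $\calR$-module which Proposition \ref{2.2} attaches to $L$.

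Set $V=W/fW$ and $Y=\calL\otimes_RV$. The $B$-module $Y$ is finitely generated and is killed by a power of $\pi$. Moreover,
$$
Y/tY\cong L\otimes_RV\cong\Coker\varphi_W\quad\text{and}\quad Y_{(\pi)}\cong B_{(\pi)}\otimes_OV .
$$
Hence $\rme(Y)=\ell_O(V)$, and Lemma \ref{2.1} gives $\ell_O(W/fW)\le\ell_O(\Coker\varphi_W)$.
\end{proof}

Let us draw three consequences.

\begin{cor}\label{3.3}
Let $(R,\m)$ be a one-dimensional Cohen--Macaulay local ring of embedding dimension at most two. Assume that $R$ contains a field, or that the characteristic $p$ of $R/\m$ does not lie in $\m^2$. Then $\ell_R(M)\le\ell_R(R/\Fit_R(M))$ for every $R$-module $M$ of finite length.
\end{cor}

\begin{proof}
We may assume that $R$ is complete. By Cohen's structure theorem, $R$ is a quotient of $O[[x]]$ for some DVR $O$. The defining ideal is unmixed of height one, hence principal, and Theorem \ref{main} (1) applies.
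\end{proof}

\begin{cor}[{cf.\ \cite{Baran}}]\label{3.4}
Let $G$ be a finite abelian group whose Sylow $p$-subgroup is cyclic. Then
$$
|M|\le[\ZZ_p[G]:\Fit_{\ZZ_p[G]}(M)]
$$
for every $\ZZ_p[G]$-module $M$ of finite cardinality.
\end{cor}

\begin{proof}
Let $q$ be the order of the Sylow $p$-subgroup. Then $\ZZ_p[G]$ is a finite product of rings $O[[x]]/((1+x)^q-1)$, where $O$ is a finite unramified extension of $\ZZ_p$. Both sides of the inequality are products over these factors. Over each factor, a module of length $\ell$ has $|O/pO|^{\ell}$ elements. So the assertion follows from Theorem \ref{main} (1).
\end{proof}

\begin{cor}[{cf.\ \cite{Mar}}]\label{3.5}
Let $\alpha$ be an algebraic integer and $R=\ZZ[\alpha]$. Then $|M|\le[R:\Fit_R(M)]$ for every $R$-module $M$ of finite cardinality. In particular,
$$
[R:IJ]\ge[R:I]\cdot[R:J]
$$
for all nonzero ideals $I$ and $J$ of $R$.
\end{cor}

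\begin{proof}
The completion of $\ZZ[x]$ at a maximal ideal is an unramified regular local ring of dimension two, so it is a power series ring in one variable over a DVR. Hence Theorem \ref{main} (1) applies to the completion of $R$ at each maximal ideal, and the first assertion follows. For the second, take $M=R/I\oplus R/J$.
\end{proof}

\begin{rem}\label{3.6}
Proposition \ref{2.2} has a geometric precedent. On an integral projective curve with planar singularities over an algebraically closed field, torsionfree sheaves are limits of vector bundles. This is due to A. Altman, A. Iarrobino, and S. Kleiman \cite{AIK} in rank one, and to C. J. Rego \cite{Rego} in higher rank. After the base change of Remark \ref{2.3}, an explicit deformation can be used in place of those theorems, and it is also available in mixed characteristic.
\end{rem}

\section{Relation with faithful modules}\label{sec4}

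Throughout this section, $(R,\m)$ is a Gorenstein local ring of dimension one, with total ring of fractions $\rmQ(R)$. Recall that $\rmQ(R)/R$ is an injective hull of $R/\m$. The next result turns a short faithful module into a counterexample to Question \ref{q1}.

\begin{prop}\label{4.1}
For each $R$-module $W$ of finite length, there is an $R$-module $M$ of finite length such that
$$
\ell_R(M)-\ell_R(R/\Fit_R(M))\ \ge\ \ell_R(R/\Ann_RW)-\ell_R(W).
$$
\end{prop}

\begin{proof}
Embed $W$ into $(\rmQ(R)/R)^n$ with $n\ge1$, and write $W=N/R^n$ with $R^n\subseteq N\subseteq\rmQ(R)^n$. Let $C$ be the fractional ideal generated by the coordinates of the elements of $N$. Let $D$ be the fractional ideal generated by the determinants of $n$-tuples of elements of $N$. Since $N$ contains the standard basis, we have $R\subseteq C\subseteq D$.

The submodule $C/R$ of $\rmQ(R)/R$ has the same annihilator as $W$. By Matlis duality,
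$$
\ell_R(D/R)\ge\ell_R(C/R)=\ell_R(R/\Ann_RW).
$$
Choose a non-zerodivisor $a\in R$ with $aN\subseteq R^n$, and set $M=R^n/aN$. Then $\Fit_R(M)=a^nD$, so that
$$
\ell_R(M)=n\cdot\ell_R(R/aR)-\ell_R(W),\qquad \ell_R(R/\Fit_R(M))=n\cdot\ell_R(R/aR)-\ell_R(D/R).
$$
The assertion follows by subtraction.
\end{proof}

The module $W$ in the next proof is the classical example of four commuting $4\times4$ matrices that generate an algebra of dimension five; see \cite{Berg}.

\begin{thm}\label{4.2}
If $R$ has embedding dimension at least four, then there is an $R$-module $M$ of finite length with $\ell_R(M)>\ell_R(R/\Fit_R(M))$.
\end{thm}

\begin{proof}
Choose an ideal $\fka$ with $\m^2\subseteq\fka\subseteq\m$ such that $\m/\fka$ has a basis $a,b,c,d$ over $R/\m$. Let $e_1,e_2$ be the standard basis of $(R/\fka)^2$, and let $W$ be the quotient of $(R/\fka)^2$ by
$$
ce_1,\quad de_1,\quad ae_2,\quad be_2,\quad ae_1-ce_2,\quad be_1-de_2.
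$$
These six elements are linearly independent in the socle. So $\ell_R(W)=4$, and the images $u,v$ of $ae_1,be_1$ form a basis of $\m W$. An element $r_1a+r_2b+r_3c+r_4d$ sends $e_1$ to $r_1u+r_2v$ and $e_2$ to $r_3u+r_4v$. Hence $\Ann_RW=\fka$, which has colength $5$. Now apply Proposition \ref{4.1}.
\end{proof}

\begin{cor}\label{4.3}
Let $G$ be a finite abelian group of $p$-rank at least three. Then there is a $\ZZ_p[G]$-module $M$ of finite cardinality with $|M|>[\ZZ_p[G]:\Fit_{\ZZ_p[G]}(M)]$.
\end{cor}

\begin{proof}
Write the Sylow $p$-subgroup $G_p$ as a product of cyclic groups of orders $q_1,\dots,q_r>1$. The ring
$$
\ZZ_p[G_p]\cong\ZZ_p[[x_1,\dots,x_r]]/((1+x_i)^{q_i}-1\mid1\le i\le r)
$$
is a direct factor of $\ZZ_p[G]$. It is a one-dimensional complete intersection. Its equations lie in the square of the maximal ideal, so its embedding dimension is $r+1\ge4$, and Theorem \ref{4.2} applies.
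\end{proof}

\begin{rem}\label{4.4}
Theorem \ref{main} (1) and Proposition \ref{4.1} together give $\ell(S/\Ann_SW)\le\ell(W)$ for all modules $W$ of finite length over $S=O[[x]]$. This is M. Gerstenhaber's theorem on two commuting matrices \cite{Ger}, as extended by A. Wadsworth; see \cite{Berg}.

Every $\ZZ_p[[x,y]]$-module of finite length is a module over $\ZZ_p[(\ZZ/p^s)^2]$ for $s\gg0$. So an affirmative answer to Question \ref{q1} for all groups of $p$-rank two would give the same bound over $\ZZ_p[[x,y]]$. That is a mixed characteristic form of Gerstenhaber's problem for three commuting matrices, and we do not resolve it here.
\end{rem}

\section{When does the determinant inequality fail?}\label{sec5}

We now turn to counterexamples to Question \ref{q2}. They come from modules over the generic determinantal hypersurface.

\begin{setting}\label{5.1}
Let $k$ be a field and let $X=(X_{ij})$ be an $n\times n$ matrix of indeterminates, where $n\ge2$. We set $f=\det X$ and $R=k[X]/(f)$, with the standard grading. Modules of finite length are assumed to be supported at the graded maximal ideal $\m$. For such a module $W$ we write $\ell(W)=\dim_kW$ and $W^\vee=\Hom_k(W,k)$, and we define
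$$
\delta(W)=\kappa(X,W)-\ell(W),\qquad\delta'(W)=\kappa(X^{\mathsf T},W)-\ell(W).
$$
Thus $\delta(W^\vee)=\delta'(W)$.

Let $F$ be the doubly infinite complex with $F_{2j}=R(-nj)^n$ and $F_{2j+1}=R(-nj-1)^n$, whose differentials are $X:F_{2j+1}\to F_{2j}$ and $\adj X:F_{2j}\to F_{2j-1}$. It is exact, because $(X,\adj X)$ is a matrix factorization of $f$ (\cite{Eis}). For a bounded complex $Y$ of finitely generated graded $R$-modules we set
$$
T_i(Y)=\mathrm H_i(F\otimes_RY).
$$
Then $T_i(Y[1])\cong T_{i-1}(Y)$, and $T_i(Y)=0$ if $Y$ has finite projective dimension. Everything said about $X$ and $\delta$ applies equally to $X^{\mathsf T}$ and $\delta'$.
\end{setting}

We denote Hilbert series by $H_{(-)}(t)$.

\begin{lem}\label{5.2}
For a graded $R$-module $W$ of finite length,
$$
n\cdot\delta(W)=\lim_{t\to1}\frac{H_{T_1(W)}(t)-H_{T_2(W)}(t)}{1-t}.
$$
In particular, $\delta(W)=0$ if $W$ has finite projective dimension.
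\end{lem}

\begin{proof}
Let $Z$ and $C$ be the kernel and the cokernel of $X_W:W(-1)^n\to W^n$. Then $H_Z=H_C-n(1-t)H_W$. The matrix $\adj X$ induces an exact sequence
$$
0\to T_2(W)\to C(-n)\to Z\to T_1(W)\to0.
$$
Hence $H_{T_1(W)}-H_{T_2(W)}=(1-t^n)H_C-n(1-t)H_W$. Divide by $1-t$ and let $t\to1$.
\end{proof}

The following passage to cyclic modules is in the spirit of W. Smoke \cite{Smoke}.

\begin{lem}\label{5.3}
Let $W$ be an $R$-module of finite length, and let $Q$ be an ideal generated by a homogeneous system of parameters with $QW=0$. Choose $s\ge1$ such that $W$ is a quotient of the free $R/Q$-module $Q^s/Q^{s+1}$. Then there is an $\m$-primary ideal $I$ such that
$$
\ell(R/I)=\ell(W)+\ell(R/Q^s),\qquad\delta(R/I)=\delta(W),\qquad\delta'(R/I)=\delta'(W).
$$
\end{lem}

\begin{proof}
Such an $s$ exists because $\dim R\ge2$. Write $W\cong Q^s/I$ with $Q^{s+1}\subseteq I\subseteq Q^s$. We obtain an exact sequence
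$$
0\to W\to R/I\to R/Q^s\to0.
$$
The module $R/Q^s$ has finite projective dimension. So $\delta(R/Q^s)=0$, and $\Tor_1^R(\Coker X,R/Q^s)=T_1(R/Q^s)=0$. Thus the sequence stays exact after tensoring with $\Coker X$, which gives $\delta(R/I)=\delta(W)$. The same argument applies to $\delta'$.
\end{proof}

\begin{thm}\label{5.4}
For every field $k$, there are an Artinian local $k$-algebra $A$ of embedding dimension four and a $2\times2$ matrix $\varphi$ over $A$ such that
$$
\det\varphi=0,\qquad\ell_A(A)=64,\qquad\ell_A(\Coker\varphi)=62 .
$$
\end{thm}

\begin{proof}
Let $n=2$ and $U=k[x_1,x_2,y_1,y_2]$. Let $\partial_i:U\to U$ be the $k$-linear map which divides a monomial by $y_i$ when this is possible, and sends it to $0$ otherwise. The operators $x_1,x_2,\partial_1,\partial_2$ commute. So the space $W=U_2$ of quadratic forms becomes an $R$-module if $X_{ij}$ acts as $\partial_ix_j$. We have $\ell(W)=10$ and $\m^3W=0$, and $W$ is generated by $y_1^2,y_1y_2,y_2^2$.

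The map $X_W$ is the composite
$$
U_2^{\,2}\to U_3\to U_2^{\,2},\qquad(w_1,w_2)\mapsto u=x_1w_1+x_2w_2\mapsto(\partial_1u,\partial_2u).
$$
The image of the first map is spanned by the $16$ cubic monomials that are divisible by $x_1$ or $x_2$. It contains the kernel of the second map, which is spanned by the $4$ cubic monomials in $x_1,x_2$. Hence $X_W$ has rank $12$, so that $\kappa(X,W)=8$ and $\delta(W)=-2$.

Apply Lemma \ref{5.3} with $Q=(X_{11}^3,\,X_{22}^3,\,X_{12}^3-X_{21}^3)$ and $s=1$. As $\ell(R/Q)=2\cdot3^3=54$ and $I\subseteq\m^3$, the ring $A=R/I$ and the image $\varphi$ of $X$ have the required properties.
\end{proof}

\begin{rem}\label{5.5}
The closest earlier construction is that of S. Dutta, M. Hochster, and J. McLaughlin \cite{DHM}. Over the same hypersurface they found a module of length $15$ and finite projective dimension whose intersection multiplicities with the two rulings are $-1$ and $1$. For their module one of $\delta,\delta'$ equals $-1$, so it could also be used in Lemma \ref{5.3}. For $n=2$, however, $\delta+\delta'$ is never negative, by the argument in the next proof. So no module over this hypersurface leads to a Gorenstein counterexample with a $2\times 2$ matrix.
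\end{rem}

\begin{prop}\label{5.6}
Let $A$ be an Artinian Gorenstein local ring and let $\varphi$ be a $2\times2$ matrix over $A$. Then $\ell_A(\Coker\varphi)\ge\ell_A(A/(\det\varphi))$.
\end{prop}

\begin{proof}
The matrix $\adj\varphi$ is conjugate to $\varphi^{\mathsf T}$, and $\varphi\cdot\adj\varphi=\det\varphi\cdot\mathrm{id}$. Hence $2\kappa(\det\varphi,A)\le\kappa(\varphi,A)+\kappa(\varphi^{\mathsf T},A)$. The two terms on the right are equal, since $\Ker\varphi^{\mathsf T}\cong\Hom_A(\Coker\varphi,A)$ and $A$ is Gorenstein.
\end{proof}

From now on let $n=3$. We look for a module on which $\delta$ and $\delta'$ are both negative. Let $\calD$ be the graded singularity category of $R$, that is, the bounded derived category of finitely generated graded modules modulo perfect complexes. The functors $T_i$ are defined on $\calD$. We need the following standard facts, which are the graded forms of results of R.-O. Buchweitz \cite{Buch} and D. Eisenbud \cite{Eis}.
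\begin{enumerate}[(a)]
\item For finitely generated graded modules $W,W'$ and $i\gg0$, the natural map $\Ext^i_R(W,W')_0\to\Hom_{\calD}(W,W'[i])$ is bijective.
\item Every object $Y$ of $\calD$ is isomorphic to the cokernel of a graded matrix factorization $(\alpha,\beta)$ of $f$. In particular, $Y[2]\cong Y(3)$.
\end{enumerate}
Differentiating $\alpha\beta=\beta\alpha=f\cdot\mathrm{id}$ gives a null-homotopy for each partial derivative of $f$. So these derivatives act as zero on every object of $\calD$.

Let $\calC$ be the class of objects of $\calD$ that are isomorphic to a graded module of finite length.

\begin{lem}\label{5.7}
The class $\calC$ is closed under shifts and cones.
\end{lem}

\begin{proof}
By (b), it is closed under $[\pm2]$. A graded module $W$ of finite length is a quotient of a finite direct sum of twists of $R/Q$, where $Q$ is generated by a suitable homogeneous system of parameters. The kernel is isomorphic to $W[-1]$ in $\calD$. So $\calC$ is closed under all shifts.

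By this and (a), every morphism between objects of $\calC$ is, up to isomorphism, given by a class $\xi\in\Ext^i_R(W,W')_0$, where $W,W'$ have finite length and $i\ge1$. Here we use that the bound in (a) is uniform: any $i>\dim R$ will do.

Suppose $i\ge2$. Let $q_1,\dots,q_8$ be a homogeneous system of parameters. As $R$ is Gorenstein, the graded injective hull of $k$ is an increasing union of twists of the modules $R/(q_1^s,\dots,q_8^s)$. So the graded injective hull of $W'$ is an increasing union of modules $P_s$ of finite length and finite projective dimension. The functor $\Ext^i_R(W,-)$ commutes with this union. Hence, for $s\gg0$, we have $W'\subseteq P_s$, and $\xi$ maps to zero in $\Ext^i_R(W,P_s)$. Thus $\xi$ is the image of a class in $\Ext^{i-1}_R(W,P_s/W')_0$. Since the connecting morphism $P_s/W'\to W'[1]$ is an isomorphism in $\calD$, we may replace $\xi$ with this class.

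Repeating the process, we reach $i=1$. Then $\xi$ is represented by an exact sequence $0\to W'\to Z\to W\to0$ of graded modules, and its cone is $Z[1]\in\calC$.
\end{proof}

The next proof uses the familiar fact that a triangulated subcategory contains $E\oplus E[1]$ whenever $E$ is a direct summand of one of its objects; see \cite{Tho}.

\begin{prop}\label{5.8}
For each integer $m\ge1$, there is a graded $R$-module $W$ of finite length with $\delta(W)=\delta'(W)=-m$.
\end{prop}

\begin{proof}
We make $E=k[x,y,z]$ a graded quotient ring of $R$ by
$$
X\mapsto\sigma=\begin{pmatrix}0&z&-y\\-z&0&x\\y&-x&0\end{pmatrix}.
$$
With $v=(x,y,z)^{\mathsf T}$ we have $\adj\sigma=vv^{\mathsf T}$. The exactness of the Koszul complex on $x,y,z$ gives $\Ker\sigma=Ev$ and $\Ker(vv^{\mathsf T})=\Im\sigma$. Also $\Im(vv^{\mathsf T})=(x,y,z)v$. Hence
$$
T_{2j}(E)=0\quad\text{and}\quad T_{2j+1}(E)\cong k(-2-3j)\qquad\text{for all }j\in\ZZ.
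$$

The derivatives $\partial f/\partial X_{ii}$ act on $E$ as the regular sequence $x^2,y^2,z^2$. If a homogeneous element $c$ is a non-zerodivisor on a module $Y$ and acts as zero in $\calD$, then the triangle $Y(-\deg c)\to Y\to Y/cY$ shows that $Y$ is a direct summand of $Y/cY$ in $\calD$. Using this three times, we get
$$
E/(x^2,y^2,z^2)\cong E\oplus E'
$$
for some $E'\in\calD$. The cone of the endomorphism $0\oplus\mathrm{id}_{E'}$ is $E\oplus E[1]$, which therefore lies in $\calC$ by Lemma \ref{5.7}.

Suppose $E\oplus E[j]\in\calC$. Consider the morphism
$$
E[j]\oplus E[j+1]\to E\oplus E[j]
$$
whose only nonzero component is the identity of $E[j]$. Its source lies in $\calC$, and its cone is $E\oplus E[j+2]$. By induction, there is a graded module $W$ of finite length with $W\cong E\oplus E[2m+1]$ in $\calD$.

We now have $T_1(W)\cong T_1(E)\cong k(-2)$ and $T_2(W)\cong T_{1-2m}(E)\cong k(-2+3m)$. By Lemma \ref{5.2},
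$$
3\,\delta(W)=\lim_{t\to1}\frac{t^2-t^{2-3m}}{1-t}=-3m.
$$
Since $X^{\mathsf T}$ acts on $E$ as $-\sigma$, the same computation gives $\delta'(W)=-m$.
\end{proof}

\begin{thm}\label{5.9}
Let $k$ be a field and $m\ge1$ an integer.
\begin{enumerate}[$(1)$]
\item There are an Artinian Gorenstein local $k$-algebra $A$ and a $3\times3$ matrix $\varphi$ over $A$ such that $\det\varphi=0$ and $\ell_A(\Coker\varphi)=\ell_A(A)-2m$.
\item There are an Artinian local complete intersection $k$-algebra $A$ and a $3\times3$ matrix $\varphi$ over $A$ such that $\ell_A(\Coker\varphi)=\ell_A(A/(\det\varphi))-2m$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be as in Proposition \ref{5.8}. In both cases $\varphi$ will be the image of $X$.

$(1)$ By Lemma \ref{5.3}, there is an Artinian local quotient $A_0$ of $R$ with $\delta(A_0)=\delta'(A_0)=-m$. The idealization $A=A_0\ltimes A_0^\vee$ is Gorenstein, and $\delta(A)=\delta(A_0)+\delta'(A_0)=-2m$.

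$(2)$ Choose forms $q_1,\dots,q_8\in k[X]$ which kill $W$ and give a system of parameters of $R$. Set $\overline R=R/(q_1,\dots,q_8)$ and $L=\Coker X_{\overline R}$. Since $\overline R$ has finite projective dimension over $R$, Lemma \ref{5.2} gives $\ell(L)=\ell(\overline R)$. For the same reason, the periodic complex of $X^{\mathsf T}$ stays exact over $\overline R$. As $\overline R$ is Gorenstein, we obtain
$$
\overline R^{\,\vee}\cong\overline R\quad\text{and}\quad L^\vee\cong\Ker X^{\mathsf T}_{\overline R}\cong\Coker X^{\mathsf T}_{\overline R}.
$$

Let $\rho$ be an $a\times b$ presentation matrix of $W$ over $\overline R$. By adding an identity block, we may assume that $a,b\ge2$ and that some entry of $\rho$ is $1$. Set $s=a+b$ and $C=k[y_1,\dots,y_s]/(y_1^2,\dots,y_s^2)$, and define
$$
\psi=(\psi_{ij})=\begin{pmatrix}0&\rho\\\rho^{\mathsf T}&0\end{pmatrix},\qquad
g=\sum_{i<j}\psi_{ij}\prod_{l\ne i,j}y_l\ \in\ \overline R\otimes_kC .
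$$

Let $V$ be a finitely generated $\overline R$-module. Multiplication by $g$ on $V\otimes_kC$ is homogeneous of degree $s-2$ in the $y_l$, so it has only three nonzero components:
\begin{itemize}
\item $V\otimes C_0\to V\otimes C_{s-2}$, which is injective because some $\psi_{ij}$ is $1$;
\item $V\otimes C_1\to V\otimes C_{s-1}$, which is $\psi_V$ in the monomial bases, because $\psi$ is symmetric with zero diagonal;
\item $V\otimes C_2\to V\otimes C_s$, which is surjective because some $\psi_{ij}$ is $1$.
\end{itemize}
The cokernel of $\rho_V$ is $W\otimes_RV$, and $\rho^{\mathsf T}_V$ is the $k$-dual of $\rho_{V^\vee}$. So $\psi_V$ has rank $2a\,\ell(V)-\ell(W\otimes_RV)-\ell(W\otimes_RV^\vee)$. Consequently,
$$
\ell\big((V\otimes_kC)/g(V\otimes_kC)\big)=(2^s-2-2a)\,\ell(V)+\ell(W\otimes_RV)+\ell(W\otimes_RV^\vee).\eqno(*)
$$

Lift $g$ to a polynomial $\widetilde g$ in the ideal $(y_1,\dots,y_s)$ of $k[X,y_1,\dots,y_s]$, and set
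$$
A=k[X,y_1,\dots,y_s]/(q_1,\dots,q_8,\ y_1^2,\dots,y_s^2,\ f+\widetilde g).
$$
There are $9+s$ equations in $9+s$ variables, and the origin is their only common zero over $\overline k$. So $A$ is an Artinian local complete intersection. Since $f$ kills $\Coker\varphi$, we have
$$
A/(\det\varphi)\cong(\overline R\otimes_kC)/(g)\quad\text{and}\quad\Coker\varphi\cong(L\otimes_kC)/g(L\otimes_kC).
$$
Applying $(*)$ to $V=L$ and to $V=\overline R$, we conclude that
$$
\ell_A(\Coker\varphi)-\ell_A(A/(\det\varphi))=\kappa(X,W)+\kappa(X^{\mathsf T},W)-2\,\ell(W)=-2m.\qedhere
$$
\end{proof}

\section{How badly can it fail?}\label{sec6}

Theorem \ref{5.9} shows that the difference between the two sides of Question \ref{q2} is unbounded, already for $3\times3$ matrices. We finish by showing that their ratio is bounded linearly in the size of the matrix.

\begin{thm}\label{6.1}
Let $A$ be a ring, $\varphi$ an $n\times n$ matrix over $A$, and $W$ an $A$-module of finite length. Then
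$$
\kappa(\det\varphi,W)\le2n\cdot\kappa(\varphi,W).
$$
In particular, $\ell_A(A/(\det\varphi))\le2n\cdot\ell_A(\Coker\varphi)$ if $A$ is Artinian.
\end{thm}

\begin{proof}
Set $j=n^2$, and consider the endomorphism $\Phi=\varphi^{\otimes j}$ of $G=(A^n)^{\otimes j}$. It is the composite of $j$ maps, each of which applies $\varphi$ to one tensor factor and is a direct sum of $n^{j-1}$ copies of $\varphi$. Hence
$$
\kappa(\Phi,W)\le j\,n^{j-1}\kappa(\varphi,W)=n^{j+1}\kappa(\varphi,W).
$$

The module $G$ has the standard basis $\{e_w\}$, indexed by the words $w$ of length $j$ in the letters $1,\dots,n$. Let $\Lambda$ be the set of words that contain $n,n-1,\dots,1$ as a subsequence, not necessarily in consecutive positions. For each $w\in\Lambda$, fix the positions of one such subsequence and set
$$
u_w=\sum_{\tau}\operatorname{sgn}(\tau)\,e_{\tau w},
$$
where $\tau$ runs over the permutations of these $n$ positions. The map $\varphi^{\otimes n}$ multiplies the alternating tensor in $(A^n)^{\otimes n}$ by $\det\varphi$. Therefore $\Phi(u_w)\in(\det\varphi)G$.

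For $\tau\ne1$, the word $\tau w$ is lexicographically smaller than $w$. So the elements $u_w$ with $w\in\Lambda$, together with the $e_w$ with $w\notin\Lambda$, form a basis of $G$. It follows that
$$
\bigoplus_{w\in\Lambda}u_w\otimes(0:_W\det\varphi)\subseteq\Ker\Phi_W,
$$
whence $|\Lambda|\cdot\kappa(\det\varphi,W)\le n^{j+1}\kappa(\varphi,W)$.

It remains to show that $|\Lambda|\ge n^j/2$. Read a uniformly random word from left to right, waiting first for the letter $n$, then for $n-1$, and so on, and starting again with $n$ after $1$. At each position the awaited letter appears with probability $1/n$, independently of the past. The word lies in $\Lambda$ exactly when this happens at least $n$ times. So $|\Lambda|/n^j$ is the probability that a binomial variable with parameters $(n^2,1/n)$ is at least its mean $n$. When the mean of a binomial distribution is an integer, it is also a median (\cite{KB}). Hence this probability is at least $1/2$.
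\end{proof}

\begin{rem}\label{6.2}
We do not know whether $2n$ can be replaced by a constant independent of $n$. The complete intersections in Theorem \ref{5.9} are not constructed as group algebras, and we also do not know the answer to Question \ref{q2} for the group algebra of a non-cyclic abelian $p$-group over a field of characteristic $p$. The cyclic case is contained in Theorem \ref{main} (2).
\end{rem}

\end{document}
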